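\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathscr P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wb}{\overline W}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\title{Replicator-mutator equations with recombination:\\ existence of equilibria and a critical number of traits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the continuum-of-alleles model of Kimura, Lande and Fleming, in which several linked loci contribute additively to $N$ traits under stabilizing selection. Selection is blind to compensating changes at different loci, so that an equilibrium has to be held together by recombination. The classical Gaussian theory predicts that any positive recombination rate is enough. For quadratic selection and Gaussian mixture mutation kernels, we prove that this is true when $N=1$, for any number of loci and any mutation rates. For $N\geq2$ it is false as soon as the asexual model has a ground state: equilibria exist when recombination is frequent, but when it is rare every solution disperses. For $N\geq3$ some solutions disperse at every recombination rate. We also identify the equilibria in two limits. Frequent recombination gives the product of the one-locus ground states. Rare recombination, for one trait and two loci, gives a $\cosh^{-2}$ profile which is much wider than the Gaussian prediction.

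\medskip
\noindent\underline{Key Words:} quantitative genetics, recombination, nonlocal diffusion, stationary solutions, Fujita exponent, long time behaviour.

\medskip
\noindent\underline{AMS Subject Classifications:} 45K05, 92D10, 92D15, 35B33, 35B40.
\end{abstract}

\section{Introduction}

This paper is about the mutation-selection-recombination equation
\begin{equation}\label{eq:main}
\partial_tu=\sum_{j=1}^n\sigma_j^2(J_j*_ju-u)-\big(W(z)-\Wb[u]\big)u+\rho\,(R[u]-u),\qquad t>0,\ x\in(\R^N)^n.
\end{equation}
The unknown $u(t)$ is a probability distribution of genotypes $x=(x_1,\dots,x_n)$, with $n\geq2$. The vector $x_j\in\R^N$ is the effect on $N$ traits of the allele carried at locus $j$, and
\[
z:=x_1+\dots+x_n
\]
is the phenotype. Locus $j$ mutates at rate $\sigma_j^2>0$ with kernel $J_j$, and $*_j$ denotes convolution in the variable $x_j$. The fitness is $-W(z)$, where $W$ is a confining potential on $\R^N$, and $\Wb[u]:=\int W(z)\,du$. Lastly, at rate $\rho>0$ an individual is replaced by a recombinant, which receives the loci of a random set $I$ from one parent and the other loci from a second parent:
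\[
R[u]:=\sum_Ip_I\,u_I\otimes u_{I^c}.
\]
Here and below $I$ runs over the nonempty proper subsets of $\{1,\dots,n\}$, $u_I$ is the marginal of $u$ on $(x_j)_{j\in I}$, and the numbers $p_I=p_{I^c}\geq0$ add up to one.

When $\rho=0$, the law $U$ of $z$ solves the replicator-mutator equation
\begin{equation}\label{eq:asex}
\partial_tU=\sigma^2(J*U-U)-(W-\Wb)U,\qquad\sigma^2:=\sum_j\sigma_j^2,\quad J:=\sigma^{-2}\sum_j\sigma_j^2J_j.
\end{equation}
This equation is linear up to normalization, and its theory goes back to R.~B\"urger \cite{Bur88} and R.~B\"urger \& I.M.~Bomze \cite{BB96}. M.~Alfaro, P.~Gabriel \& O.~Kavian \cite{AGK} gave a mild condition under which it has a ground state attracting all solutions. Later developments include \cite{CG,FGM}.

The biological question behind \eqref{eq:asex} is how much variability mutation maintains in a \emph{polygenic} trait of a \emph{sexual} population, and this is a question about \eqref{eq:main}. M.~Kimura \cite{Kim65} treated the loci as independent, which gives one equation of the form \eqref{eq:asex} per locus. R.~Lande took linkage into account by postulating that $u$ is Gaussian, for one trait \cite{Lan75} and then for several \cite{Lan80}. This closure produces an equilibrium for every $\rho>0$ and every $N$, with allelic variances of order $\rho^{-1}$ as $\rho\to0$ (see Appendix~\ref{app}). Further approximations are due to W.H.~Fleming \cite{Fle79}, M.~Turelli \cite{Tur84} and M.~Turelli \& N.H.~Barton \cite{TB90}; see \cite{Bur00} for a survey.

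All these works describe an equilibrium of \eqref{eq:main}, or of its discrete time analogue, whose existence has, as far as we know, not been proved. There are two obstacles. The equation is truly nonlinear, so that Krein--Rutman theory does not apply. Moreover $W(z)$ is not confining as a function of $x$: mutations spread the population along the neutral space $[z=0]$. The only restoring force is indirect, namely that the recombinants of distant parents are unfit.

Our goal is to decide when this force is sufficient. The answer depends on the number of traits. For $N=1$ it suffices at every rate $\rho>0$ (Theorem~\ref{thm:exist}). For $N\geq2$ it does not: if $\rho$ is small there is no equilibrium, and we determine the long time behaviour of all solutions (Theorem~\ref{thm:disp}). We then describe the equilibria for small and for large $\rho$ (Theorems~\ref{thm:small} and~\ref{thm:large}).

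A formal argument, which is not used in the proofs, explains the threshold. For two loci and small $\rho$ one has $x_2\approx-x_1$, and a recombinant survives only if its parents have close values of $x_1$. The density $\zeta$ of $x_1$ should therefore obey
\[
\partial_t\zeta=D\Delta\zeta+c\rho\Big(\zeta^2-\zeta\int\zeta^2\Big)\quad\text{in }\R^N,
\]
and the power $2$ equals the exponent $1+2/N$ of H.~Fujita \cite{Fuj66} exactly when $N=2$.

Let us mention the closest results on sexual populations. M.~Baake \& E.~Baake \cite{BB03} solved a model with recombination in which fitness is additive across loci. L.~Dekens \& S.~Mirrahimi \cite{DM} studied two loci with compact allelic spaces and no mutation. For operators of the type of Fisher's infinitesimal model, equilibria were constructed by T.~Bourgeron \& al. \cite{BCGL}, and V.~Calvez, T.~Lepoutre \& D.~Poyato \cite{CLP} proved ergodicity under quadratic selection by means of Gaussian computations along pedigrees. In these last models the segregation variance is prescribed and there are no neutral directions. In biallelic models, R.A.~Neher \& B.I.~Shraiman \cite{NS09} described a transition between clonal and sexual regimes, and A.~Klug, S.-C.~Park \& J.~Krug \cite{KPK} showed that recombination concentrates a population on a neutral network.

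\section{Main results}

We write $\PP$ for the set of probability measures on $(\R^N)^n$, $\|\mu\|$ for the total variation norm of a measure, and $\langle\mu,f\rangle:=\int f\,d\mu$. We set $K_j:=\sigma_j^2J_j$ and $K:=\sum_jK_j$. Each $u_0\in\PP$ gives rise to a global solution of \eqref{eq:main}, see Section~\ref{sec:cauchy}. An \emph{equilibrium} is a measure $u\in\PP$ with $\Wb[u]<\infty$ for which the right hand side of \eqref{eq:main} vanishes. Unless otherwise stated, constants depend on all the coefficients except $\rho$.

The first three assumptions are those of \cite{AGK}.

\begin{assumption}[On the kernels]\label{ass:J}
Each $J_j$ is an even probability density in $L^2(\R^N)$, positive a.e.\ on a ball $B(0,r_0)$.
\end{assumption}

\begin{assumption}[On the potential]\label{ass:W}
The function $W$ is continuous, nonnegative, and tends to $+\infty$ at infinity.
\end{assumption}

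\begin{assumption}[Asexual ground state]\label{ass:gs}
There is a bounded Borel set $B\subset\R^N$ with $\inf_BW>0$ and
\[
\iint_{B\times B}\frac{K(y-y')}{W(y)W(y')}\,dy\,dy'>\int_B\frac{dy}{W(y)}.
\]
\end{assumption}

Under these assumptions, the following is proved in \cite[Theorems 2.1 and 2.2, Section 4]{AGK}. The bottom $\lambda_1\in(-\sigma^2,0)$ of the spectrum of $Lf:=-K*f+Wf$ in $L^2(\R^N)$ is a simple isolated eigenvalue. It has a positive eigenfunction $\phi\in L^1\cap C_0$, normalized by $\|\phi\|_{L^2}=1$. There are $C,a>0$ such that $T_t:=\e^{t(\lambda_1-L)}$ satisfies
\begin{equation}\label{eq:agk}
\|T_t\mu-\langle\mu,\phi\rangle\phi\|\leq C\e^{-at}\|\mu\|
\end{equation}
for all finite measures $\mu$ on $\R^N$. The number $\lambda_*:=\lambda_1+\sigma^2>0$ is the value of $\Wb$ at the equilibrium of \eqref{eq:asex}.

We construct equilibria in the classical setting of quadratic selection.

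\begin{assumption}[Quadratic selection, Gaussian mixtures]\label{ass:G}
We have $W(z)=|z|^2$ and
\[
J_j(y)=\int_0^\infty(2\pi s)^{-N/2}\e^{-|y|^2/(2s)}\,\pi_j(ds),
\]
where $\pi_j$ is a probability measure on $(0,\infty)$ with $\int(s+s^{1-N/2})\,\pi_j(ds)<\infty$.
\end{assumption}

\begin{assumption}[On the linkage]\label{ass:p}
For every locus $j$ we have $p_{\{j\}}>0$.
\end{assumption}

Let $\mathbb S$ be the cone of positive semidefinite $n\times n$ matrices. For $Q\in\mathbb S$ we write $Q(\xi):=\xi^\top Q\xi$, and $\gamma_Q\in\PP$ denotes the centred Gaussian law with $\mathrm{Cov}(x_i,x_j)=Q_{ij}\Id_N$. In particular $\gamma_0=\delta_0$ is a population founded by one optimal genotype.

\begin{theorem}[Equilibria and confinement]\label{thm:exist}
Suppose Assumptions~\ref{ass:J}, \ref{ass:G} and~\ref{ass:p}. There are constants $\beta_0\geq1$ and $c_0>0$ such that, whenever
\begin{equation}\label{eq:cond}
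\beta\geq\beta_0\qquad\text{and}\qquad\rho\geq c_0\,\beta^{N/2-1},
\end{equation}
the following holds.
\begin{enumerate}[label=\roman*)]
\item Equation~\eqref{eq:main} has an even equilibrium such that $\int|x_j|^2du\leq N\beta$ for all $j$.
\item If $0\leq Q\leq\beta\,\Id$, the solution starting from $\gamma_Q$ satisfies the same bound for all $t\geq0$.
\end{enumerate}
In particular, for $N=1$ there is an equilibrium for every $\rho>0$, with variances at most $\max(\beta_0,c_0^2\rho^{-2})$. For any $N$ there is an equilibrium for all large $\rho$, with variances at most $N\beta_0$.
\end{theorem}

To describe the opposite behaviour we put $z_I:=\sum_{j\in I}x_j$, and we measure the concentration of a finite nonnegative measure $\mu$ by
\[
\chi(\mu):=\max_I\Big(\iint\e^{-|z_I(x)-z_I(x')|^2/2}\,\mu(dx)\mu(dx')\Big)^{1/2}.
\]
We say that a solution \emph{disperses} if $\chi(u(t))\to0$ as $t\to\infty$. Then, at every locus, the frequency of the alleles lying in a ball of fixed radius tends to zero, uniformly with respect to the centre of the ball.

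\begin{theorem}[Long time dynamics, dispersal]\label{thm:disp}
Suppose Assumptions~\ref{ass:J}, \ref{ass:W} and~\ref{ass:gs}.
\begin{enumerate}[label=\roman*)]
\item If $N\geq2$, there is $\rho_*>0$ such that for $\rho\leq\rho_*$ every solution disperses, with $\chi(u(t))=O(t^{-1/2})$. In particular there is no equilibrium.
\item If $N\geq3$, then for all $\rho,r>0$ there is $\epsilon>0$ such that the solution disperses as soon as $u_0(|z|\leq r)\geq1/2$ and $\chi(u_0)\leq\epsilon$.
\item For every dispersing solution, the law $U(t)$ of $z$ under $u(t)$ satisfies, as $t\to\infty$,
\[
\Big\|U(t)-\frac{\phi}{\|\phi\|_{L^1}}\Big\|\to0,\qquad\text{and}\qquad\frac1t\int_0^t\Wb[u(s)]\,ds\to\lambda_*+\rho.
\]
\end{enumerate}
\end{theorem}

Thus a dispersing population ends up with the trait distribution of an asexual one. Asymptotically all its recombinants are lost, which accounts for the additional load $\rho$.

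Our last two results describe the equilibria. For $\theta\in\R^N$ and a set $I$ we define the self-adjoint operator
\begin{equation}\label{eq:twist}
L^\theta f:=-K^\theta*f+Wf,\qquad K^\theta(y):=\e^{i\theta\cdot y}\sum_{j\in I}K_j(y)+\sum_{j\notin I}K_j(y).
\end{equation}

\begin{theorem}[One trait, rare recombination]\label{thm:small}
Let $N=1$, and suppose Assumptions~\ref{ass:J}, \ref{ass:W} and~\ref{ass:gs}.
\begin{enumerate}[label=\roman*)]
\item There is $c>0$ such that, for $\rho$ small enough, every solution satisfies $\liminf_{t\to\infty}\mathrm{Var}_{u(t)}(x_j)\geq c\rho^{-2}$ for all $j$.
\item Suppose also Assumption~\ref{ass:G} and $n=2$. For $I=\{1\}$, the lowest eigenvalue of $L^\theta$ is $\lambda_1+D\theta^2+o(\theta^2)$ with $D>0$. Let $u^\rho$ be even equilibria with $\int|x|^2du^\rho=O(\rho^{-2})$, such as those of Theorem~\ref{thm:exist}. Then, as $\rho\to0$, the law of $\rho x_1$ under $u^\rho$ converges narrowly to the density
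\[
\zeta(y)=\frac1{4\ell\cosh^2(y/2\ell)},\qquad\ell:=\frac{6D}{\|\phi\|_{L^1}^2},
\]
and $\Wb[u^\rho]=\lambda_*+\rho-D\ell^{-2}\rho^2+o(\rho^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Frequent recombination]\label{thm:large}
Suppose Assumptions~\ref{ass:J}, \ref{ass:G} and~\ref{ass:p}. Suppose also that Assumption~\ref{ass:gs} holds with each $K_j$ in place of $K$, and let $\phi_j$ be the corresponding ground state of mass one. Let $u^\rho$ be even equilibria with $\int|x|^2du^\rho=O(1)$, such as those of Theorem~\ref{thm:exist}. Then $u^\rho\to\phi_1\otimes\dots\otimes\phi_n$ narrowly as $\rho\to\infty$, and $\Wb[u^\rho]\to\sum_j\int|y|^2\phi_j(y)\,dy$.
\end{theorem}

Some comments are in order.

\begin{enumerate}
\item Under Assumption~\ref{ass:G}, Assumption~\ref{ass:gs} is automatic for $N\leq2$, and it holds for $N\geq3$ when the mutation rates are large enough (see Appendix~\ref{app}). For $N\geq3$ and rare mutations, the asexual equilibrium has an atom \cite{BB96,WP98}. This is a different threshold, and Theorem~\ref{thm:disp} does not cover that case.

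\begin{example}
Take $W(z)=|z|^2$, Gaussian kernels and all $p_I$ positive, with Assumption~\ref{ass:gs} if $N\geq3$. The theorems give the following picture.
\begin{center}
\begin{tabular}{l|l|l}
&$\rho$ small&$\rho$ large\\\hline
$N=1$&equilibrium; every $\gamma_Q$ is confined&equilibrium; every $\gamma_Q$ is confined\\
$N=2$&all solutions disperse&equilibrium; every $\gamma_Q$ is confined\\
$N\geq3$&all solutions disperse&equilibrium; some $\gamma_Q$ disperse
\end{tabular}
\end{center}
In the last entry $\delta_0$ is confined, whereas $\gamma_Q$ disperses if $Q$ is a large multiple of the orthogonal projection onto $(1,\dots,1)^\perp$.
\end{example}

\item For $N=1$, Theorems~\ref{thm:exist} and~\ref{thm:small} show that the allelic variances of our equilibria are exactly of order $\rho^{-2}$ as $\rho\to0$. The order $\rho^{-1}$ given by the Gaussian closure is attained by no equilibrium. At the other end, Theorem~\ref{thm:large} justifies Kimura's reduction to one locus at equilibrium.

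\item For an even $u$ we have $\int|z+z'|^2u(dx')=|z|^2+\Wb[u]$. The solutions of Theorem~\ref{thm:exist}, which are even, therefore also solve the diploid model with random mating and quadratic selection.

\item Assumption~\ref{ass:p} always holds for two loci. For more loci it holds for free recombination, for independent crossovers at arbitrary map distances, and for transfers of single genes. It excludes models with $n\geq3$ which allow only one crossover at a time. Theorem~\ref{thm:disp} holds for all $(p_I)$.

\item We do not prove that the equilibrium is unique up to neutral translations, nor that confined solutions converge. Nor do we show that the two regimes for $N\geq2$ are separated by a single value of $\rho$.
\end{enumerate}

Section~\ref{sec:lin} constructs the solutions and studies the linear part of the equation. Section~\ref{sec:disp} proves Theorem~\ref{thm:disp} and Theorem~\ref{thm:small}~i). Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}, and uses only Section~\ref{sec:cauchy}. The two limits are treated in Section~\ref{sec:shape}.

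\section{The Cauchy problem and the linear semigroup}\label{sec:lin}

\subsection{Construction of the solutions}\label{sec:cauchy}

We extend $R$ to nonnegative measures by $R[w]:=\|w\|\,R[w/\|w\|]$ and $R[0]:=0$. This map is $3$-Lipschitz in total variation. Hence
\[
F(w):=\sum_jK_j*_jw+\rho R[w]
\]
is a Lipschitz, positively homogeneous map of the cone of nonnegative measures into itself. Multiplication by $\e^{-tW(z)}$ is a strongly continuous contraction semigroup on finite measures. By Picard iteration, there is thus a unique continuous nonnegative solution of
\begin{equation}\label{eq:w}
w(t)=\e^{-tW}u_0+\int_0^t\e^{-(t-s)W}F(w(s))\,ds.
\end{equation}
Tonelli's theorem gives $w(t)+\int_0^tWw=u_0+\int_0^tF(w)$. Consequently $u(t):=w(t)/\|w(t)\|$ satisfies $\Wb[u]\in L^1_{\rm loc}([0,\infty))$ and
\begin{equation}\label{eq:massw}
\frac{d}{dt}\|w\|=(\sigma^2+\rho-\Wb[u])\|w\|\quad\text{a.e.},
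\end{equation}
and it solves \eqref{eq:main} in time-integrated form. We call it \emph{the} solution starting from $u_0$. If $u_0$ is an equilibrium, then $w(t)=\e^{(\sigma^2+\rho-\Wb[u_0])t}u_0$ and $u(t)=u_0$.

For $h>0$ we define $G_h:\PP\to\PP$ by normalizing $\e^{-hW}(u+hF(u))$. By \eqref{eq:w} we have $w(t+h)=\e^{-hW}(w(t)+hF(w(t)))+o(h)$ locally uniformly in $t$, and the map $w\mapsto\e^{-hW}(w+hF(w))$ has Lipschitz constant $1+O(h)$. The discrete Gronwall lemma and homogeneity then give
\begin{equation}\label{eq:scheme}
\|(G_{t/k})^ku_0-u(t)\|\to0\qquad\text{as }k\to\infty.
\end{equation}

\subsection{The concentration functional}

Let $\widehat\mu(I,\theta):=\langle\mu,\e^{i\theta\cdot z_I}\rangle$, and let $g$ be the standard Gaussian density on $\R^N$. Then
\[
\chi(\mu)=\max_I\|\widehat\mu(I,\cdot)\|_{L^2(g)}.
\]
From its two expressions we see that $\chi$ is subadditive, positively homogeneous, nondecreasing on nonnegative measures, and bounded by the mass. It is not increased by convolution with a probability measure.

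\begin{lemma}\label{lem:chi}
For $u\in\PP$, $r>0$ and $y\in\R^N$,
\[
\chi(R[u])\leq\chi(u)\qquad\text{and}\qquad R[u]\big(|z-y|\leq r\big)\leq\e^{r^2/2}\chi(u)^2.
\]
\end{lemma}

\begin{proof}
Let $\mu=u_I\otimes u_{I^c}$. For a nonempty proper set $H$ we have $\widehat\mu(H,\theta)=\widehat u(H\cap I,\theta)\,\widehat u(H\setminus I,\theta)$. Both factors have modulus at most one, and at least one of the two sets is nonempty and proper. This gives the first bound. The second follows from the Cauchy--Schwarz inequality applied to
\[
\langle\mu,\e^{-|z-y|^2/2}\rangle=\int\e^{-i\theta\cdot y}\,\widehat u(I,\theta)\,\widehat u(I^c,\theta)\,g(\theta)\,d\theta.\qedhere
\]
\end{proof}

\subsection{Spreading in the neutral directions}

Until the end of Section~\ref{sec:disp} we suppose Assumptions~\ref{ass:J}, \ref{ass:W} and~\ref{ass:gs}. Let $(S_t)$ be the positive semigroup on measures on $(\R^N)^n$ generated by
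\[
\mathcal A:=\sum_jK_j*_j-W(z)+\lambda_1.
\]
Given $I$ and $\theta$, let $\mu^\theta$ be the image of the complex measure $\e^{i\theta\cdot z_I}\mu$ under $x\mapsto z$. Then
\[
(S_t\mu)^\theta=T_t^\theta\mu^\theta,\qquad T_t^\theta:=\e^{t(\lambda_1-L^\theta)}.
\]
Taking $\theta=0$ gives $\langle S_t\mu,\phi(z)\rangle=\langle\mu,\phi(z)\rangle$. As in the Nagaev--Guivarc'h approach to local limit theorems, spreading is read from the decay of $T^\theta_t$. Put $\omega(\theta):=\min(|\theta|^2,1)$.

\begin{lemma}\label{lem:spread}
There are $C,c>0$ such that $\|T_t^\theta\mu\|\leq C\e^{-c\omega(\theta)t}\|\mu\|$ for all complex measures $\mu$ on $\R^N$. Consequently, for nonnegative measures $\mu$ on $(\R^N)^n$,
\begin{equation}\label{eq:spread}
|\widehat{S_t\mu}(I,\theta)|\leq C\e^{-c\omega(\theta)t}\|\mu\|,\qquad\|S_t\mu\|\leq C\|\mu\|,\qquad\chi(S_t\mu)\leq C(1+t)^{-N/4}\|\mu\|.
\end{equation}
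\end{lemma}

\begin{proof}
Let $\mathscr E$ be the quadratic form of $L^\theta-\lambda_1$ in $L^2$, and put $K_I:=\sum_{j\in I}K_j$. The space $C_c(\R^N)$ is a core for $\mathscr E$. For $f=\phi\psi$ in this space, the identity $(W-\lambda_1)\phi=K*\phi$ gives
\begin{multline*}
\mathscr E(f)=\frac12\iint\phi(y)\phi(y')\Big[K_I(y-y')\,|\psi(y)-\e^{i\theta\cdot(y-y')}\psi(y')|^2\\+K_{I^c}(y-y')\,|\psi(y)-\psi(y')|^2\Big]dy\,dy'.
\end{multline*}
With $k:=\min(K_I,K_{I^c})\1_{B(0,r_0)}$, the bracket is at least $\frac12k(y-y')|1-\e^{i\theta\cdot(y-y')}|^2|\psi(y')|^2$. Moreover $\int k(y)|1-\e^{i\theta\cdot y}|^2dy\geq c\,\omega(\theta)$, by Taylor's formula for small $\theta$, and by continuity and the Riemann--Lebesgue lemma otherwise. Let $B$ be a ball outside which $W\geq\lambda_*+1$. Since $\phi$ is positive and continuous, we get $\mathscr E(f)\geq c\,\omega(\theta)\int_B|f|^2$. On the other hand, by Young's inequality,
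\[
\mathscr E(f)\geq\int(W-\lambda_*)|f|^2\geq\|f\|_{L^2}^2-(1+\lambda_*)\int_B|f|^2.
\]
The two bounds together yield
\begin{equation}\label{eq:gap}
L^\theta\geq\lambda_1+c\,\omega(\theta)\quad\text{in }L^2(\R^N),
\end{equation}
where we may take $c<\frac12\min(1,|\lambda_1|)$.

We now pass to measures. With $E_t:=\e^{t(\lambda_1-W)}$, Duhamel's formula reads
\[
T_t^\theta\mu=E_t\mu+\int_0^tT_{t-s}^\theta(K^\theta*E_s\mu)\,ds.
\]
We have $\|E_t\mu\|\leq\e^{\lambda_1t}\|\mu\|$. By \eqref{eq:gap} and $K\in L^2$, the integral has $L^2$ norm at most $C\e^{-c\omega t}\|\mu\|$. The function $b:=(\lambda_*+1-W)_+$ is bounded with compact support, so $\|b\,T_t^\theta\mu\|\leq C\e^{-c\omega t}\|\mu\|$. Finally $\lambda_1-L^\theta-b$ generates a semigroup of norm at most $\e^{-t}$ on measures. A second application of Duhamel's formula gives
\[
\|T_t^\theta\mu\|\leq\e^{-t}\|\mu\|+\int_0^t\e^{-(t-s)}\|b\,T_s^\theta\mu\|\,ds\leq C\e^{-c\omega t}\|\mu\|.
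\]
Since $\widehat{S_t\mu}(I,\theta)=\langle T_t^\theta\mu^\theta,1\rangle$, the bounds \eqref{eq:spread} follow.
\end{proof}

The next lemma says that only a fraction $O(\chi^2)$ of the recombinants leave lasting descendants.

\begin{lemma}\label{lem:rec}
For each $\Lambda\geq1$ there is $C_\Lambda$ such that, for all $u\in\PP$ and $t\geq0$,
\[
\|S_tR[u]\|\leq\e^{-\Lambda t}+C_\Lambda\chi(u)^2,\qquad\chi(S_tR[u])\leq\e^{-\Lambda t}\chi(u)+C_\Lambda(1+t)^{-N/4}\chi(u)^2.
\]
\end{lemma}

\begin{proof}
Let $b:=(\lambda_*+\Lambda-W(z))_+$, and let $(\widetilde S_t)$ be generated by $\mathcal A-b$. Then $0\leq\widetilde S_t\leq\e^{-\Lambda t}P_t$, where the pure mutation semigroup $P_t$ is the convolution with a probability measure. Lemma~\ref{lem:chi}, whose second bound is uniform in $y$, gives
\[
\|\widetilde S_tR[u]\|\leq\e^{-\Lambda t},\qquad\chi(\widetilde S_tR[u])\leq\e^{-\Lambda t}\chi(u),\qquad\|b\,\widetilde S_tR[u]\|\leq C_\Lambda\e^{-t}\chi(u)^2.
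\]
We insert these bounds and \eqref{eq:spread} in $S_t=\widetilde S_t+\int_0^tS_{t-s}\,b\,\widetilde S_s\,ds$.
\end{proof}

\section{Long time asymptotics of dispersing populations}\label{sec:disp}

Let $u$ be a solution. We set $m(t):=\e^{\lambda_1t}\|w(t)\|$ and $q(t):=m(t)\langle u(t),\phi(z)\rangle$. By \eqref{eq:w} and \eqref{eq:massw} we have $m'=(\lambda_*+\rho-\Wb[u])m$ and, for $0\leq\tau\leq t$,
\begin{equation}\label{eq:duh}
m(t)u(t)=m(t-\tau)S_\tau u(t-\tau)+\rho\int_0^\tau m(t-s)\,S_sR[u(t-s)]\,ds.
\end{equation}
Testing against $\phi(z)$ gives
\begin{equation}\label{eq:q}
q'=\rho\,m\,\langle R[u],\phi(z)\rangle>0.
\end{equation}

Fix $\bar\rho\geq\rho$. Since $(\lambda_*+\bar\rho+1-W)_+\leq C\phi$, we have $m'\leq-m+Cq$, whence $m(t)\leq\e^{-t}+Cq(t)$. Also $q\leq\|\phi\|_{L^\infty}m$. So $m$ and $q$ are comparable after the time $t_0:=\max(0,-\log q(0))$, and
\begin{equation}\label{eq:m}
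m(s)\leq C_1m(t)\qquad\text{for }t_0\leq s\leq t.
\end{equation}
The constant $C_1$ depends on $\bar\rho$, but not on $\rho$ or on the solution.

\begin{lemma}\label{lem:half}
Let $\bar\rho>0$, and let $d$ be an integer with $1\leq d\leq\min(N,3)$. There are $c_1,c_2>0$ with the following property. Let $\rho\leq\bar\rho$ and $\epsilon\in(0,1]$ satisfy
\begin{equation}\label{eq:small}
c_2\,\rho\,\epsilon^{2-4/d}\leq1,
\end{equation}
and put $\tau(\epsilon):=c_1\epsilon^{-4/d}$. If $t\geq t_0+\tau(\epsilon)$ and $\chi(u(s))\leq\epsilon$ for $s\in[t-\tau(\epsilon),t]$, then $\chi(u(t))\leq\epsilon/2$.
\end{lemma}

\begin{proof}
We apply $\chi$ to \eqref{eq:duh} and divide by $m(t)$. We then use \eqref{eq:m}, \eqref{eq:spread}, Lemma~\ref{lem:rec} with $\Lambda:=\max(1,4C_1\bar\rho)$, and the inequality $(1+s)^{-N/4}\leq s^{-d/4}$. If $\chi(u)\leq\epsilon$ on $[t-\tau,t]\subset[t_0,\infty)$, we obtain
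\[
\chi(u(t))\leq C_2\tau^{-d/4}+\frac\epsilon4+C_2\,\rho\,\epsilon^2\tau^{1-d/4}.
\]
For $\tau=(8C_2/\epsilon)^{4/d}$ the first term equals $\epsilon/8$. The last one equals $C_3\rho\,\epsilon^{3-4/d}$, which is at most $\epsilon/8$ under \eqref{eq:small} with $c_2:=8C_3$.
\end{proof}

The three regimes correspond to the three signs of the exponent in \eqref{eq:small}.

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
i) Take $\bar\rho=1$, $d=2$ and $\rho_*:=\min(1,1/c_2)$. Then \eqref{eq:small} holds for all $\epsilon$. Since $\chi\leq1$, induction gives $\chi(u(t))\leq2^{-k}$ for $t\geq t_0+c_1(1+4+\dots+4^{k-1})$. This is the announced decay. As $\chi>0$ on $\PP$, there is no equilibrium.

ii) Take $\bar\rho=\rho$ and $d=3$. There is $\epsilon_0\in(0,1]$ such that \eqref{eq:small} holds for all $\epsilon\leq\epsilon_0$. We have $q(0)\geq\frac12\min_{|y|\leq r}\phi(y)$, which bounds $t_0$ from above. Next, \eqref{eq:w}, Lemma~\ref{lem:chi} and Gronwall's lemma give $\chi(w(t))\leq\e^{(\sigma^2+\rho)t}\chi(u_0)$. Since $m\geq q(0)/\|\phi\|_{L^\infty}$,
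\[
\chi(u(t))\leq\frac{\|\phi\|_{L^\infty}}{q(0)}\,\e^{(\lambda_*+\rho)t}\chi(u_0).
\]
If $\chi(u_0)$ is small enough, in terms of $\rho$ and $r$, we thus have $\chi(u(t))<\epsilon_0$ on $[0,t_0+\tau(\epsilon_0)]$. The continuous function $\chi(u(t))$ then never reaches $\epsilon_0$, because Lemma~\ref{lem:half} would give a contradiction at the first such time. Iterating the lemma from $\epsilon_0$ shows that $\chi(u(t))\to0$.

iii) Fix $\tau$ and $\Lambda$, and take the image of \eqref{eq:duh} under $x\mapsto z$. By \eqref{eq:agk}, \eqref{eq:m} and Lemma~\ref{lem:rec}, the distance from $U(t)$ to the half-line $\R_+\phi$ is, for large $t$, at most
\[
C\e^{-a\tau}+C_1\rho\Big(\frac1\Lambda+C_\Lambda\,\tau\sup_{s\geq t-\tau}\chi(u(s))^2\Big).
\]
We let $t\to\infty$, and then $\tau,\Lambda\to\infty$. Since $U(t)$ has mass one, it converges to $\phi/\|\phi\|_{L^1}$.

Since $\phi\in C_0$, Lemma~\ref{lem:chi} gives $\langle R[u(t)],\phi(z)\rangle\to0$. By \eqref{eq:q} and the comparability of $m$ and $q$, we get $q'/q\to0$ and hence $\log m(t)=o(t)$. This is the second claim, because $\log m(t)=\int_0^t(\lambda_*+\rho-\Wb[u(s)])\,ds$.
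\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}~i)]
Take $\bar\rho=1$ and $d=1$. Lemma~\ref{lem:half} can be iterated as long as $\epsilon^2\geq c_2\rho$. Hence every solution satisfies
\begin{equation}\label{eq:chirho}
\chi(u(t))^2\leq c_2\rho\qquad\text{for all large }t.
\end{equation}
If $x_j$ has finite variance $V$, Chebyshev's inequality provides at most $4\sqrt V+1$ disjoint unit intervals which together carry at least three quarters of its law. By the Cauchy--Schwarz inequality, $\chi^2\geq\e^{-1/2}(3/4)^2/(4\sqrt V+1)$. With \eqref{eq:chirho} this gives $V\geq c\rho^{-2}$ for small $\rho$.
\end{proof}

\section{An invariant set of Gaussian mixtures}\label{sec:exist}

In this section we suppose Assumptions~\ref{ass:J}, \ref{ass:G} and~\ref{ass:p}. The equation then preserves the mixtures $u_\nu:=\int\gamma_Q\,\nu(dQ)$, where $\nu$ is a measure on $\mathbb S$. Selection reweights the components of a mixture, which makes a bound on the mean of $Q$ hard to propagate. We therefore bound this mean under \emph{all} Gaussian reweightings at once. Such a condition is still linear in $\nu$. (Covariance bounds which are uniform over a family of tilts are used for other purposes in the localization schemes of Y.~Chen \& R.~Eldan \cite{CE}.)

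\subsection{Gaussian tilts}

For $A,Q\in\mathbb S$ we set
\[
D_A(Q):=\int\e^{-\frac12\sum_{i,j}A_{ij}x_i\cdot x_j}\,\gamma_Q(dx)=\det(\Id+AQ)^{-N/2}\in(0,1].
\]
This is a nonincreasing function of $Q$. For a nonzero finite measure $\nu\geq0$ on $\mathbb S$ we put
\[
Z_A(\nu):=\int D_A\,d\nu,\qquad V_A(\nu,\xi):=\frac1{Z_A(\nu)}\int Q(\xi)D_A(Q)\,\nu(dQ).
\]
Let $P_I$ be the coordinate projection of $\R^n$ associated with $I$, and let $P_j:=P_{\{j\}}$. If $P$ is one of these projections or the identity, and if $B\in\mathbb S$, then
\begin{equation}\label{eq:tilt}
D_A(B+PQP)=D_A(B)\,D_{A'}(Q),\qquad A':=PA^{1/2}(\Id+A^{1/2}BA^{1/2})^{-1}A^{1/2}P\in\mathbb S.
\end{equation}

The three mechanisms act on mixtures as follows. Let $Q,Q'$ be independent with law $\nu$.
\begin{itemize}
\item \emph{Mutation.} We have $J_j*_ju_\nu=\int u_{\nu^{j,s}}\,\pi_j(ds)$, where $\nu^{j,s}$ is the law of $Q+sP_j$.
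\item \emph{Recombination.} We have $(u_\nu)_I\otimes(u_\nu)_{I^c}=u_{\nu^I}$, where $\nu^I$ is the law of $P_IQ'P_I+P_{I^c}QP_{I^c}$.
\item \emph{Selection.} Let $\1:=(1,\dots,1)^\top$ and $H:=2h\1\1^\top$. Then $\e^{-h|z|^2}\gamma_Q=D_H(Q)\,\gamma_{Q^h}$, where
\begin{equation}\label{eq:sel}
Q^h(\xi)=Q(\xi)-\frac{2h(\1^\top Q\xi)^2}{1+2hQ(\1)}=\min_{y\in\R}\Big\{Q(\xi-y\1)+\frac{y^2}{2h}\Big\}.
\end{equation}
Moreover $D_H(Q)D_A(Q^h)=D_{A+H}(Q)$.
\end{itemize}

Given $\beta>0$, we define
\[
\Phi(\xi):=\beta|\xi|_{3/2}^2,\qquad|\xi|_{3/2}:=\Big(\sum_j|\xi_j|^{3/2}\Big)^{2/3}.
\]
Let $\mathscr N_\beta$ be the set of probability measures $\nu$ on $\mathbb S$ such that
\[
V_A(\nu,\xi)\leq\Phi(\xi)\qquad\text{for all }A\in\mathbb S\text{ and }\xi\in\R^n,
\]
and let $\mathscr K_\beta:=\{u_\nu:\nu\in\mathscr N_\beta\}$. The conditions read $\int(Q(\xi)-\Phi(\xi))D_A\,d\nu\leq0$, with an integrand which is continuous and bounded below. Hence $\mathscr N_\beta$ is convex and narrowly closed. Taking $A=0$ gives $\int Q_{jj}\,d\nu\leq\beta$, so it is also tight. Therefore $\mathscr K_\beta$ is convex and narrowly compact. Its elements are even and satisfy $\int|x_j|^2du\leq N\beta$. It contains $\gamma_Q$ for $Q\leq\beta\,\Id$, since $|\xi|\leq|\xi|_{3/2}$.

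The exponent $3/2$ is chosen between $1$ and $2$ so that recombination gives a gain away from the coordinate axes, and selection gives a gain near them. Let $\eta:=1/(64n^2)$. We call $j$ \emph{dominant} for $\xi\neq0$ if $|\xi_j|^{3/2}\geq(1-\eta)\sum_k|\xi_k|^{3/2}$. There is at most one dominant index.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is of class $C^1$, and $\Phi(P_I\xi)+\Phi(P_{I^c}\xi)\leq\Phi(\xi)$ for all $I$. Moreover, for $\xi\neq0$:
\begin{enumerate}[label=\roman*)]
\item if $j$ is not dominant, then $\Phi(P_j\xi)+\Phi(\xi-P_j\xi)\leq\Phi(\xi)-\frac\eta3\beta\xi_j^2$;
\item if $j$ is dominant, $\xi_j>0$ and $|\xi|_{3/2}=1$, then $\1\cdot\nabla\Phi(\xi)\geq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is the superadditivity of $t\mapsto t^{4/3}$. Assume $|\xi|_{3/2}=1$ and put $a_k:=|\xi_k|^{3/2}$. If $a_j<1-\eta$, then
\[
1-a_j^{4/3}-(1-a_j)^{4/3}\geq a_j(1-a_j^{1/3})\geq\xi_j^2\,\eta/3,
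\]
which is i). In case ii), we use $\partial_k\Phi(\xi)=2\beta\,\mathrm{sign}(\xi_k)\,a_k^{1/3}$. We have $a_j^{1/3}\geq3/4$, and $\sum_{k\neq j}a_k^{1/3}\leq n^{2/3}\eta^{1/3}=1/4$ by H\"older's inequality.
\end{proof}

The key estimate is that no tilt can favour a mutation at locus $j$ over an exchange of that locus by more than a factor of order $\beta^{N/2}$.

\begin{lemma}\label{lem:key}
For $\nu\in\mathscr N_\beta$, $A\in\mathbb S$ and $s>0$,
\[
Z_A(\nu^{j,s})\leq\Gamma(s)\,Z_A(\nu^{\{j\}}),\qquad\Gamma(s):=2^{nN/2}\Big(1+\frac{2\beta}s\Big)^{N/2}.
\]
\end{lemma}

\begin{proof}
Put $Y:=Q_{jj}+Q'_{jj}$. Since $Q(\xi-P_j\xi)\leq2Q(\xi)+2Q_{jj}\xi_j^2$, the recombinant matrix satisfies
\[
Q'':=Q'_{jj}P_j+(\Id-P_j)Q(\Id-P_j)\leq2(Q+YP_j).
\]
As $P_j$ has rank one, the function $t\mapsto\det(\Id+A(Q+tP_j))$ is affine with nonnegative coefficients. Its value at $Y$ is therefore at most $1+Y/s$ times its value at $s$. Using also $\det(\Id+2AB)\leq2^n\det(\Id+AB)$ for $B\in\mathbb S$, we get
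\[
D_A(Q'')\geq2^{-nN/2}(1+Y/s)^{-N/2}D_A(Q+sP_j).
\]
Consider the probability measure proportional to $D_A(Q+sP_j)\,\nu(dQ)\nu(dQ')$. By \eqref{eq:tilt} and $\nu\in\mathscr N_\beta$, the mean of $Y$ under this measure is at most $2\beta$. We conclude by Jensen's inequality for the convex function $Y\mapsto(1+Y/s)^{-N/2}$.
\end{proof}

\subsection{Invariance and existence of an equilibrium}

Let $M_j:=\sigma_j^2\int s\,\pi_j(ds)$ and $M:=\max_jM_j$.

\begin{proposition}\label{prop:inv}
Suppose that
\begin{equation}\label{eq:explicit}
\beta^2>2M\qquad\text{and}\qquad\sigma_j^2\int s\,\Gamma(s)\,\pi_j(ds)\leq\frac\eta3\,\rho\,p_{\{j\}}\,\beta\quad\text{for all }j.
\end{equation}
Then $G_h(\mathscr K_\beta)\subset\mathscr K_\beta$ for all small enough $h>0$.
\end{proposition}

\begin{proof}
Let $\nu\in\mathscr N_\beta$. We have $u_\nu+hF(u_\nu)=u_{\widetilde\nu}$, with
\[
\widetilde\nu:=\nu+h\sum_j\sigma_j^2\int\nu^{j,s}\,\pi_j(ds)+h\rho\sum_Ip_I\,\nu^I.
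\]
Fix $A\in\mathbb S$ and $\xi\neq0$, and consider the linear functional
\[
\Delta(\mu):=\int\big(Q(\xi)-\Phi(\xi)\big)D_A(Q)\,\mu(dQ).
\]
By hypothesis $\Delta(\nu)\leq0$. By \eqref{eq:tilt} with $B=sP_j$ and $P=\Id$,
\[
\Delta(\nu^{j,s})\leq s\,\xi_j^2\,Z_A(\nu^{j,s}).
\]
The quadratic form of a recombinant matrix is $Q'(P_I\xi)+Q(P_{I^c}\xi)$. We integrate the first term in $Q'$ for fixed $Q$, and the second in $Q$ for fixed $Q'$. In both cases \eqref{eq:tilt} shows that the weight is a multiple of some $D_{A'}$, so that
\[
\Delta(\nu^I)\leq\big(\Phi(P_I\xi)+\Phi(P_{I^c}\xi)-\Phi(\xi)\big)Z_A(\nu^I)\leq0.
\]

If $j$ is not dominant, Lemma~\ref{lem:key}, Lemma~\ref{lem:Phi}~i) and \eqref{eq:explicit} give
\[
\sigma_j^2\int\Delta(\nu^{j,s})\,\pi_j(ds)+\rho\,p_{\{j\}}\Delta(\nu^{\{j\}})\leq0.
\]
If $j$ is dominant, we use $Z_A(\nu^{j,s})\leq Z_A(\nu)\leq Z_A(\widetilde\nu)$ instead. Adding up, we find that for all $A\in\mathbb S$
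\begin{equation}\label{eq:step}
V_A(\widetilde\nu,\xi)\leq
\begin{cases}
\Phi(\xi)&\text{if $\xi$ has no dominant index},\\
\Phi(\xi)+hM|\xi|_{3/2}^2&\text{in all cases}.
\end{cases}
\end{equation}

We now apply selection. We have $G_h(u_\nu)=u_{\nu^+}$, where $\nu^+$ is the normalized image of $D_H\widetilde\nu$ under $Q\mapsto Q^h$. By \eqref{eq:sel},
\[
V_A(\nu^+,\xi)\leq V_{A+H}(\widetilde\nu,\xi-y\1)+\frac{y^2}{2h}\qquad\text{for all }y\in\R.
\]
If $\xi$ has no dominant index, the choice $y=0$ gives $V_A(\nu^+,\xi)\leq\Phi(\xi)$. Otherwise, by homogeneity and evenness, we may assume that $\xi$ is as in Lemma~\ref{lem:Phi}~ii). Taking $y=h\beta$ and using \eqref{eq:step}, we obtain
\[
V_A(\nu^+,\xi)\leq\Phi(\xi-h\beta\1)+hM|\xi-h\beta\1|_{3/2}^2+\frac{h\beta^2}2\leq\Phi(\xi)-h\Big(\frac{\beta^2}2-M\Big)+o(h).
\]
The remainder does not depend on $A$ or $\nu$, and it is uniform in $\xi$ because $\Phi$ is $C^1$. Thus $\nu^+\in\mathscr N_\beta$ for small $h$.
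\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Assumption~\ref{ass:G}, we have $\int s\,\Gamma(s)\,\pi_j(ds)\leq C\beta^{N/2}$ for $\beta\geq1$. In view of Assumption~\ref{ass:p}, \eqref{eq:cond} therefore implies \eqref{eq:explicit}, with $\beta_0:=1+\sqrt{2M}$ and a suitable $c_0$. By Proposition~\ref{prop:inv} and \eqref{eq:scheme}, solutions starting in the closed set $\mathscr K_\beta$ stay there. This proves ii).

The map $G_h$ is narrowly continuous. For small $h$, the Schauder--Tychonoff theorem thus provides $u_h\in\mathscr K_\beta$ and $a_h>0$ such that $a_hu_h=\e^{-hW}(u_h+hF(u_h))$, that is
\begin{equation}\label{eq:fix}
\frac{a_h\e^{hW}-1}h\,u_h=F(u_h).
\end{equation}
We have $1-h\Wb[u_h]\leq a_h\leq1+h(\sigma^2+\rho)$, and $\Wb$ is bounded on $\mathscr K_\beta$. So along a sequence $h\to0$ we may assume that $(a_h-1)/h\to\kappa\in\R$ and that $u_h\to u\in\mathscr K_\beta$ narrowly. Testing \eqref{eq:fix} against continuous functions with compact support, we get $(W+\kappa)u=F(u)$. Both sides are finite measures, and comparing their masses gives $\kappa=\sigma^2+\rho-\Wb[u]$. Hence $u$ is an equilibrium, which proves i).
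\end{proof}

\section{About the shape of the equilibria}\label{sec:shape}

\subsection{Rare recombination}

\begin{proof}[Proof of Theorem~\ref{thm:small}~ii)]
We take $I=\{1\}$ in \eqref{eq:twist} and write $u=u^\rho$. For a continuous function $\psi$ on $\R$, let $\|\psi\|_*:=\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|\psi|$.

\smallskip\noindent\emph{Step 1: the eigenelements of $L^\theta$.}
The kernels have finite variance, so $\theta\mapsto K^\theta\in L^1$ is of class $C^2$. Since $\lambda_1$ is simple and isolated, for small $\theta$ the operator $L^\theta$ has a simple lowest eigenvalue $\lambda(\theta)$, of class $C^2$, with eigenfunctions $\phi_\theta\to\phi$ in $L^2$ as $\theta\to0$. By \eqref{eq:gap}, $\lambda(\theta)=\lambda_1+D\theta^2+o(\theta^2)$ with $D>0$. We have $\phi_\theta=(K^\theta*\phi_\theta)/(W-\lambda(\theta))$, and the numerator converges uniformly because $K^\theta\to K$ in $L^2$. Hence $\|\phi\|_*<\infty$ and $\|\phi_\theta-\phi\|_*\to0$.

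\smallskip\noindent\emph{Step 2: a priori bounds.}
Let $\delta:=\lambda_*+\rho-\Wb[u]$, so that $(\delta-\mathcal A)u=\rho R[u]$. Testing against $\e^{i\theta x_1}\overline{\phi_\theta}(z)$ gives
\begin{equation}\label{eq:test}
\big(\delta+\lambda(\theta)-\lambda_1\big)\langle u^\theta,\overline{\phi_\theta}\rangle=\rho\,\big\langle R[u],\e^{i\theta x_1}\overline{\phi_\theta}(z)\big\rangle.
\end{equation}
By \eqref{eq:chirho} and Lemma~\ref{lem:chi},
\begin{equation}\label{eq:amalgam}
\chi(u)^2\leq C\rho,\qquad\langle R[u],|\psi(z)|\rangle\leq C\rho\|\psi\|_*.
\end{equation}
For $\theta=0$, \eqref{eq:test} shows that $\delta>0$. So $\Wb[u]$ is bounded, $\langle u,\phi(z)\rangle$ is bounded below, and then $\delta\leq C\rho^2$.

Let $\zeta_j^\rho$ be the law of $\rho x_j$, and $\widehat\zeta_j^\rho$ its characteristic function. These laws are even and tight, and $\rho(x_1+x_2)\to0$ in probability. Along a subsequence we may thus assume that $\delta/\rho^2\to\alpha\geq0$, and that $\zeta_1^\rho$ and $\zeta_2^\rho$ converge to the same even probability measure $\zeta$.

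Formula \eqref{eq:duh}, with $m(t)=\e^{\delta t}$, and Lemma~\ref{lem:rec} give for all $\tau>0$
\begin{equation}\label{eq:young}
u=\e^{-\delta\tau}S_\tau u+\mu_\tau,\qquad\|\mu_\tau\|\leq C(\rho+\rho^2\tau),\qquad\chi(\mu_\tau)\leq C(\rho^{3/2}+\rho^2\tau^{3/4}).
\end{equation}
We now fix $k\in\R$, take $\theta=\rho k$, and pass to the limit in \eqref{eq:test} divided by $\rho^2$.

\smallskip\noindent\emph{Step 3: the left hand side.}
For fixed $\tau$, we have $T_\tau^\theta\to T_\tau$ in operator norm on measures. By \eqref{eq:young} and \eqref{eq:agk},
\[
\limsup_{\rho\to0}\|u^\theta-\langle u^\theta,\phi\rangle\phi\|\leq C\e^{-a\tau}.
\]
Since $\tau$ is arbitrary and $\langle u^\theta,1\rangle=\widehat\zeta_1^\rho(k)$, we obtain $\langle u^\theta,\overline{\phi_\theta}\rangle\to\widehat\zeta(k)/\|\phi\|_{L^1}$.

\smallskip\noindent\emph{Step 4: the right hand side.}
Fix $r>0$. For $\epsilon>0$ we use \eqref{eq:young} with $\tau=\epsilon/\rho^2$, together with \eqref{eq:spread}. On the interval $|l|\leq r/\rho$, this writes $\widehat\zeta_j^\rho(l)$ as the sum of a term bounded by $C\e^{-c_r\epsilon l^2}$ and a term whose $L^2(dl)$ norm is at most
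\[
C_r\,\rho^{-1/2}\chi(\mu_\tau)\leq C_r(\rho+\epsilon^{3/4}).
\]
As $\epsilon$ is arbitrary, the $L^2$ tails of $\widehat\zeta_j^\rho\1_{[|l|\leq r/\rho]}$ are uniformly small as $\rho\to0$. These functions are bounded by one and converge pointwise to $\widehat\zeta$. Hence $\zeta\in L^2(\R)$, and the convergence holds in $L^2(\R)$.

Let $\psi(z)=\frac1{2\pi}\int f(l)\e^{ilz}dl$ with $f\in C_c^\infty(\R)$. Since $R[u]=u_{\{1\}}\otimes u_{\{2\}}$ and $\zeta$ is even,
\[
\frac1\rho\big\langle R[u],\e^{i\theta x_1}\psi(z)\big\rangle=\frac1{2\pi}\int f(\rho l)\,\widehat\zeta_1^\rho(k+l)\,\widehat\zeta_2^\rho(l)\,dl\longrightarrow\Big(\int\psi\Big)\,\widehat{\zeta^2}(k).
\]
Such functions $\psi$ approximate $\phi$ in the norm $\|\cdot\|_*$. By \eqref{eq:amalgam} and Step 1, the right hand side of \eqref{eq:test} divided by $\rho^2$ therefore tends to $\|\phi\|_{L^1}\widehat{\zeta^2}(k)$.

\smallskip\noindent\emph{Step 5: the limit equation.}
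We have shown that $(\alpha+Dk^2)\widehat\zeta=\|\phi\|_{L^1}^2\widehat{\zeta^2}$. Taking $k=0$ gives $\alpha>0$. So $\zeta$ is the convolution of $\zeta^2\in L^1$ with a multiple of $\e^{-\sqrt{\alpha/D}\,|y|}$. It is thus a positive, even, classical solution of
\[
D\zeta''-\alpha\zeta+\|\phi\|_{L^1}^2\zeta^2=0
\]
which vanishes at infinity. The only such solution is
\[
\zeta(y)=\frac{3\alpha}{2\|\phi\|_{L^1}^2}\cosh^{-2}\Big(\frac y2\sqrt{\alpha/D}\Big).
\]
Its mass $6\sqrt{\alpha D}/\|\phi\|_{L^1}^2$ must equal one, whence $\alpha=D/\ell^2$. The limits do not depend on the subsequence, and the theorem follows.
\end{proof}

\subsection{Frequent recombination}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The family $(u^\rho)$ is tight. Let $u$ be a limit point as $\rho\to\infty$. The equation gives $\rho\|R[u^\rho]-u^\rho\|\leq2\sigma^2+2\Wb[u^\rho]\leq C$, so that $R[u]=u$. It follows, by induction on the size of a set $H$ of loci, that $u_H$ is the product of its one-locus marginals. Indeed, in the identity $u_H=\sum_Ip_I\,u_{H\cap I}\otimes u_{H\setminus I}$, the sets $I$ which split $H$ contribute this product and have positive total weight, while the other sets contribute $u_H$.

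Recombination preserves the one-locus marginals. Hence, for a bounded continuous function $f=f(x_j)$,
\begin{equation}\label{eq:marg}
\big\langle u^\rho,(W(z)-\Wb[u^\rho])f\big\rangle=\sigma_j^2\langle u^\rho,J_j*f-f\rangle.
\end{equation}
For $f=\min(|x_j|^2,r)$, the right hand side is at most $NM_j$ by Jensen's inequality. Letting $r\to\infty$, we see that $\langle u^\rho,|x_j|^2W(z)\rangle$ is bounded. Since $W(z)\leq n|x|^2$, so is $\langle u^\rho,W(z)^2\rangle$. Thus $\Wb[u^\rho]\to\Wb[u]$, and \eqref{eq:marg} holds for $u$.

Under $u$ the loci are independent and centred, so that \eqref{eq:marg} becomes
\[
\sigma_j^2(J_j*u_{\{j\}}-u_{\{j\}})=\Big(|y|^2-\int|y'|^2u_{\{j\}}(dy')\Big)u_{\{j\}}.
\]
Hence $u_{\{j\}}$ is a nonnegative eigenmeasure of the one-locus operator. The estimate \eqref{eq:agk} for the kernel $K_j$ forces $u_{\{j\}}=\phi_j$. The limit point is therefore unique, and $\Wb[u]=\sum_j\int|y|^2\phi_j$.
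\end{proof}

\appendix
\section{Assumption~\ref{ass:gs} and the Gaussian closure}\label{app}

Under Assumption~\ref{ass:G}, each $J_j$ is bounded below by some $c>0$ on $B(0,2)$. For $B=\{\epsilon\leq|y|\leq1\}$, the inequality of Assumption~\ref{ass:gs} therefore holds as soon as $c\,\sigma^2\int_B|y|^{-2}dy>1$. If $N\leq2$ this is true for small $\epsilon$, and in any dimension it is true for large $\sigma^2$. The same argument applies to each $K_j$.

Now suppose, in the manner of \cite{Lan75,Lan80}, that $u=\gamma_Q$, and retain only the second moments of \eqref{eq:main}. If $r_{ij}$ is the probability that a recombination separates the loci $i$ and $j$, one finds
\[
\frac{d}{dt}Q_{ij}=M_j\1_{[i=j]}-2(Q\1)_i(Q\1)_j-\rho\,r_{ij}Q_{ij}.
\]
This system does not involve $N$. Under Assumption~\ref{ass:p} it has, for every $\rho>0$, the positive definite steady state
\[
Q_{ij}=-\frac{\sqrt{M_iM_j}}{\rho\,r_{ij}}\quad(i\neq j),\qquad Q_{jj}=\sqrt{M_j/2}+\sum_{i\neq j}\frac{\sqrt{M_iM_j}}{\rho\,r_{ij}}.
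\]
For small $\rho$, Theorem~\ref{thm:disp} shows that this state corresponds to no equilibrium when $N\geq2$ and Assumption~\ref{ass:gs} holds. Theorem~\ref{thm:small} shows that it has the wrong order of magnitude when $N=1$.

\end{document}
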